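\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MF}{\mathcal{M}_F}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the historical superprocess approximation for populations with past dependence}
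\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population whose birth and death rates depend on ancestral traits, and whose members compete with the present and the past population. Méléard and Tran showed that, for large populations with fast demography, the empirical measure of the lineages converges to a nonlinear historical superprocess. The hard part of their proof, later repaired and extended by Kliem, is a compact containment condition obtained through couplings with branching systems. We replace it by the maximal inequality for one nonnegative supermartingale, in which competition enters only through its sign. Uniqueness for the limiting martingale problem is then derived by ordinary Itô calculus. This gives a proof of the whole theorem which uses no coupling and quotes no result on superprocesses.
\end{abstract}

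\section{Introduction}

The ancestry of a population with heritable traits can be recorded by attaching to each living individual its lineage, that is, the path of the traits carried by its ancestors. The population then becomes a measure on a path space, as in the historical processes of Dawson and Perkins \cite{DP}. Méléard and Tran \cite{MT} used this description for a birth and death process with mutation and competition, in which all the rates may depend on the past. Individuals have mass $1/n$, they reproduce and die at rates of order $n$, and mutations have variance of order $1/n$. The main theorem of \cite{MT} states that the process converges, as $n\to\infty$, to the unique solution of a nonlinear martingale problem. Our aim is to give a simpler proof of this theorem.

\medskip\noindent
The principal difficulty is to show that, at all times of a bounded interval, little mass is carried by lineages outside a compact set of paths. In \cite{MT}, the population is stopped when this mass first exceeds $\varepsilon$, and one shows that part of it survives until the final time. This takes a coupling with a smaller branching system, a diffusion approximation of that system, a uniformity argument in the Skorohod space and a change of measure. A second coupling, with a pruned Yule tree, bounds the mass at the final time. Kliem \cite{Kliem} found a circular choice of constants in this argument. She repaired it within the same scheme and extended it to Polish trait spaces. Couplings are also central in the later studies of genealogies under competition by Kliem and Winter \cite{KW} and Calvez et al.\ \cite{CHMT}.

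\medskip\noindent
We proceed differently. Give each individual a weight, equal to the probability that a single lineage continuing its own ends outside the compact set. Mutations preserve the weight on average, and competition can only remove weight. After discounting by the maximal growth rate, the total weight is therefore a nonnegative supermartingale. Its initial mean is small, and a lineage that has already gone astray has weight one. Compact containment follows from the maximal inequality.

That harmonic or excessive functions of the motion produce supermartingales is a classical fact for branching processes; see \cite{Fitz} for superprocesses. The closest argument we know is that of Perkins \cite[Section II.4]{PerkinsSF} for independent particles, where the mass of the paths that have left a compact set is, up to an exponential factor, a \emph{sub}martingale. That argument uses a lower bound on the growth rate, which competition destroys, and a separate first moment estimate. The supermartingale needs neither.

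For uniqueness we keep the plan of \cite{MT}: the interaction is removed by Dawson's change of measure \cite{Dawson,EP}, and a Laplace functional is computed. In \cite{MT} these two steps rest on results quoted or adapted from the theory of superprocesses. Here they are proved directly. We use a martingale measure in the sense of Walsh \cite{Walsh} and a special case of Perkins' historical Itô formula \cite{PerkinsAMS}, and we read the log-Laplace equation as a backward equation along one lineage, in the spirit of \cite{PP}. No semigroup on path space is needed.

\medskip\noindent
Section 2 describes the particle system. In Section 3 we state the theorem, prove tightness and identify the limit. Two technical lemmas on test functions are proved in the appendices.

\bigskip\noindent
\textbf{Notation:} The space $\D=\D(\R_+,\R^d)$ of càdlàg paths has the Skorohod topology, and the space $\MF(\D)$ of finite measures has the weak topology. Convergence in $\D$ implies convergence at almost every time, and it is locally uniform when the limit is continuous. For $y\in\D$, we write $y^t=y_{\cdot\wedge t}$, and $y^{t-}$ is the path equal to $y$ on $[0,t)$ and to $y_{t-}$ afterwards. We set $\cG_t=\sigma(y_s,\,s\le t)$ and denote by $\cH_t$ the space of bounded $\cG_t$-measurable functions. A function $\psi(t,\cdot)$ is also written $\psi_t$. Constants $C$ may depend on the data, the time horizon and the test functions, but never on $n$.

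\section{The historical particle system}

\subsection{Lineages and population dynamics}

The lineage of an individual alive at time $t$ is a path $y\in\D$ stopped at $t$, where $y_s$ is the trait of its ancestor at time $s$. For $n\ge1$, the population $X^n_t\in\MF(\D)$ is the sum of the measures $\frac1n\delta_y$ over the living individuals. The initial lineages are constant paths.

\medskip\noindent
\textbf{Reproduction:} At time $t$, an individual of lineage $y$ gives birth at rate $b^n(t,y)=n\,r(t,y)+b(t,y)$, where
\begin{equation}\label{def:r}
r(t,y)=R\Big(\int_{[0,t]}y_{t-s}\,\nu_r(ds)\Big).
\end{equation}
The child has lineage $y+z\ind_{[t,\infty)}$, where $z$ has law $K^n=(1-p)\delta_0+p\,\mathcal N(0,\sigma^2\mathrm{Id}/n)$ and $p\in[0,1]$ is the mutation probability.

\medskip\noindent
\textbf{Death:} The same individual dies at rate $n\,r(t,y)+d(t,y,X^n)$, where
\begin{equation}\label{def:d}
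d(t,y,X)=D(t,y)+\int_{[0,t]}\la X_{t-s},U(t,y,\cdot)\ra\,\nu_d(ds).
\end{equation}

\noindent
\textbf{Assumptions:} The measures $\nu_r$ and $\nu_d$ are Radon measures on $\R_+$. The function $R$ is Lipschitz, with $0<\underline R\le R\le\bar R$. The functions $b$, $D$ and $U$ are Borel, nonnegative and bounded, with $b\le\bar B$. For each $t$, they are continuous in their path arguments at continuous paths. By \eqref{def:r}, this is also true of $r$.

\begin{remark}
These assumptions cover those of \cite{MT}, where $b$, $D$ and $U$ are continuous and $U$ is positive. They also allow rates depending on the current trait $y_t$, which is not a continuous function on all of $\D$.
\end{remark}

\noindent
We set
\[
a(t,y)=p\sigma^2r(t,y),\qquad \gamma(t,y,X)=b(t,y)-d(t,y,X),\qquad \gamma^n_t=\gamma(t,\cdot,X^n),
\]
and we write $N^n_t=\la X^n_t,1\ra$ and $S^n_T=\sup_{t\le T}N^n_t$. For $t\le T$, the growth rate satisfies
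\begin{equation}\label{gamma}
-C(1+S^n_T)\le\gamma^n_t\le\bar B.
\end{equation}

\subsection{Construction and martingale properties}

The effect of mutations is described by the operator
\[
L^n_t\varphi(y)=b^n(t,y)\int_{\R^d}\big(\varphi(y+z\ind_{[t,\infty)})-\varphi(y)\big)K^n(dz).
\]
The next proposition is of a standard kind (see \cite{FM}).

\begin{prop}\label{prop:particles}
Let $T>0$ and suppose that
\begin{equation}\label{moment0}
\sup_n\E\big(\la X^n_0,1\ra^3\big)<\infty.
\end{equation}
(i) The process $X^n$ does not explode, and $\sup_n\E\big((S^n_T)^{5/2}\big)<\infty$.\\
(ii) Let $\psi_t=\psi_0+\int_0^t\dot\psi_s\,ds$, with $\psi_0$ and $\dot\psi$ bounded and Borel. Then
\begin{equation}\label{Mn}
M^{n,\psi}_t=\la X^n_t,\psi_t\ra-\la X^n_0,\psi_0\ra-\int_0^t\la X^n_s,\dot\psi_s+L^n_s\psi_s+\gamma^n_s\psi_s\ra\,ds
\end{equation}
is a square integrable martingale on $[0,T]$, with bracket
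\begin{equation}\label{bracketn}
\la M^{n,\psi}\ra_t=\int_0^t\Big\la X^n_s,\;2r_s\psi_s^2+\frac1n\Big(L^n_s(\psi_s^2)+\big(b_s+d(s,\cdot,X^n)\big)\psi_s^2\Big)\Big\ra\,ds.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau_k=\inf\{t:N^n_t\ge k\}$. The total jump rate is bounded before $T\wedge\tau_k$, so the process is defined event by event up to this time. The mass $N^n$ jumps by $1/n$ at rate $n\la X^n_t,nr_t+b_t\ra$, and by $-1/n$ at rate at least $n\la X^n_t,nr_t\ra$. When $N^n_t=x$, the drift of $(N^n)^3$ is thus at most
\[
6\bar Rx^2+3\bar Bx(x+1)^2\le C(1+x^3).
\]
Hence $e^{-Ct}(1+(N^n_t)^3)$, stopped at $\tau_k$, is a supermartingale, and $\PP(\tau_k\le T)\le Ck^{-3}$. This gives (i). The process \eqref{Mn} is the compensated sum of the jumps of $\la X^n_t,\psi_t\ra$, and \eqref{bracketn} is the compensator of the sum of their squares. The latter is integrable by (i).
\end{proof}

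\section{The nonlinear historical superprocess limit}

The limit is described with the test functions introduced in \cite{MT}.

\begin{definition}
For a horizon $T>0$ and functions $G\in\Co^2_b(\R)$ and $g\in\Co^2_b(\R_+\times\R^d)$, let $I(y)=\int_0^Tg(s,y_s)\,ds$. The \emph{test function} $G_g$ is the bounded continuous function $G\circ I$ on $\D$. For $t\le T$ we set
\[
\mathcal D^2G_g(t,y)=G'(I(y))\int_t^T\Delta_xg(s,y_t)\,ds+G''(I(y))\Big|\int_t^T\nabla_xg(s,y_t)\,ds\Big|^2,
\]
and $\mathcal D^2G_g(t,y)=0$ for $t>T$.
\end{definition}

\noindent
The following elementary properties are proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:test}
(i) For a test function $\varphi$, $L^n_t\varphi(y)$ is bounded uniformly in $(n,t,y)$. If $y^{(n)}\to y$, where $y$ is continuous and stopped at $t$, then $L^n_t\varphi(y^{(n)})\to\frac12a(t,y)\mathcal D^2\varphi(t,y)$.\\
(ii) Let $\Sigma(y)=\sum_{j=1}^kg_j(y_{t_j})$, with $t_j\ge0$ and $g_j\in\Co^2_b(\R^d)$. For $G\in\Co^2_b(\R)$, let
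\begin{equation}\label{cylinder}
\varphi=G(\Sigma),\qquad\chi_t(y)=G'(\Sigma(y))\sum_{t_j\ge t}\Delta g_j(y_t)+G''(\Sigma(y))\Big|\sum_{t_j\ge t}\nabla g_j(y_t)\Big|^2.
\end{equation}
There are test functions $\varphi_q$, with any given horizon $T>\max_jt_j$, such that $(\varphi_q,\mathcal D^2\varphi_q)$ converges boundedly and pointwise to $(\varphi,\chi)$.\\
(iii) Test functions separate the elements of $\MF(\D)$.
\end{lemma}

\subsection{Main convergence result}

The following statement is Theorem 3.3 of \cite{MT}. We allow the limiting initial condition to be random.

\begin{theorem}\label{thm}
Suppose that \eqref{moment0} holds and that $X^n_0$ converges in law to $\bar X_0$ in $\MF(\D)$. Then $X^n$ converges in law in $\D(\R_+,\MF(\D))$ to a continuous process $\bar X$. Its law is the only probability on $\Co(\R_+,\MF(\D))$, with the given initial law, under which for every test function $G_g$,
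\begin{equation}\label{MP1}
M^{G_g}_t=\la\bar X_t,G_g\ra-\la\bar X_0,G_g\ra-\int_0^t\Big\la\bar X_s,\frac{p\sigma^2}2r_s\,\mathcal D^2G_g(s,\cdot)+\gamma(s,\cdot,\bar X)\,G_g\Big\ra\,ds
\end{equation}
is a square integrable martingale with bracket
\begin{equation}\label{MP2}
\la M^{G_g}\ra_t=\int_0^t\la\bar X_s,2r_sG_g^2\ra\,ds.
\end{equation}
\end{theorem}

\noindent
The hypotheses of the theorem are in force from now on. They imply that $\bar X_0$ is carried by constant paths and that its mass has a finite third moment.

\subsection{Tightness of $(X^n)_{n\ge1}$}

\begin{prop}\label{prop:tight}
The sequence $(X^n)$ is tight in $\D(\R_+,\MF(\D))$. If $X$ is a limiting value, then almost surely $X$ is continuous and, for every $t$, the measure $X_t$ is carried by continuous paths stopped at $t$.
\end{prop}

\noindent
We use two classical criteria.
\begin{itemize}
\item \emph{Aldous} \cite[Theorem VI.4.5]{JS}. A sequence of adapted càdlàg processes $Z^n$ in a Euclidean space is tight if, for every $T$, the variables $\sup_{t\le T}|Z^n_t|$ are tight and $\E|Z^n_{\tau'}-Z^n_\tau|\to0$ as $\delta\to0$, uniformly in $n$ and in the stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$.
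\item \emph{Jakubowski} \cite[Theorem 4.6]{Jak}. A sequence of càdlàg processes $X^n$ in a Polish space is tight under the following two conditions. For all $T$ and $\varepsilon$, there is a compact set in which each $X^n$ stays during $[0,T]$ with probability at least $1-\varepsilon$. The sequence $(F(X^n))$ is tight for every $F$ in a family of continuous real functions which separates points and is closed under addition.
\end{itemize}

\noindent
Let $W$ be the $\D$-valued Markov jump process with the bounded generator $L^n_t$: at rate $b^n(t,W_{t-})$, it receives an increment $z\ind_{[t,\infty)}$ with $z$ of law $K^n$. It describes a single lineage, with no branching and no death. We write $\mathbf P^n_{t,y}$ for its law when started from $y$ at time $t$, and we define a finite measure on $\D$ by
\[
\Pi^n_T(A)=\E\int_\D\mathbf P^n_{0,y}(W_T\in A)\,X^n_0(dy).
\]
The next lemma is the key to the proof.

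\begin{lemma}\label{lem:key}
Let $A\subset\D$ be a Borel set, and let $u_t(y)=\mathbf P^n_{t,y}(W_T\in A)$ for $t\le T$. Then $e^{-\bar Bt}\la X^n_t,u_t\ra$ is a nonnegative càdlàg supermartingale on $[0,T]$. Consequently, for $\eta>0$,
\begin{equation}\label{key}
\E\big(X^n_T(A)\big)\le e^{\bar BT}\,\Pi^n_T(A),\qquad\PP\Big(\sup_{t\le T}\la X^n_t,u_t\ra>\eta\Big)\le\frac{e^{\bar BT}}{\eta}\,\Pi^n_T(A).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on the first jump of $W$ gives the backward equation $u_t=\ind_A+\int_t^TL^n_su_s\,ds$. For $\psi_t=e^{-\bar Bt}u_t$, we thus have
\[
\dot\psi_t+L^n_t\psi_t+\gamma^n_t\psi_t=(\gamma^n_t-\bar B)\psi_t\le0,
\]
and \eqref{Mn} shows that $\la X^n_t,\psi_t\ra$ is a supermartingale. Its initial mean is $\Pi^n_T(A)$. The first bound follows from $u_T=\ind_A$, and the second one is the maximal inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
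Fix $T>0$. Below, $\tau\le\tau'\le(\tau+\delta)\wedge T$ are stopping times.

\medskip\noindent
\textbf{Step 1} We show that $(\Pi^n_T)_n$ is tight. Start $W$ at time $0$ from a constant path $x$. The path $Y=W_T$ satisfies $Y^t=W_{t\wedge T}$. It jumps at rate at most $n(\bar R+\bar B)$, with centered steps of second moment at most $C/n$. So $Y$ is a martingale with $\E|Y_{\tau'}-Y_\tau|^2\le C\delta$. By Doob's inequality and Aldous' criterion, its laws for $n\ge1$ and $|x|\le\ell$ form a tight family, for each $\ell$. The mean measures $\E X^n_0$ converge weakly, so their masses are bounded and $\sup_n\E X^n_0(|y_0|>\ell)\to0$ as $\ell\to\infty$. The claim follows.

\medskip\noindent
\textbf{Step 2} We prove compact containment. Given $\varepsilon>0$, choose for each $k\ge1$ a compact set $\Gamma_k\subset\D$ such that $\sup_n\Pi^n_T(\Gamma_k^c)\le\varepsilon4^{-k}e^{-\bar BT}$. Let $\widehat\Gamma_k$ be the closure of $\{y^t:y\in\Gamma_k,\ t\le T\}$. Stopping a path increases neither its local suprema nor its Skorohod moduli $w'$, so $\widehat\Gamma_k$ is compact \cite[Theorem VI.1.14]{JS}.

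Apply Lemma \ref{lem:key} with $A=\Gamma_k^c$. If $y$ is stopped at $t$, then $(W_T)^t=y$ under $\mathbf P^n_{t,y}$. If moreover $y\notin\widehat\Gamma_k$, this forces $W_T\notin\Gamma_k$, that is, $u_t(y)=1$. Hence $X^n_t(\widehat\Gamma_k^c)\le\la X^n_t,u_t\ra$, and \eqref{key} gives
\[
\PP\Big(\sup_{t\le T}X^n_t(\widehat\Gamma_k^c)>2^{-k}\Big)\le\varepsilon2^{-k}.
\]
Choose $\ell$ such that $\sup_n\PP(S^n_T>\ell)\le\varepsilon$. With probability at least $1-2\varepsilon$, the process $X^n$ stays during $[0,T]$ in the set
\[
\big\{\mu:\ \la\mu,1\ra\le\ell\ \text{ and }\ \mu(\widehat\Gamma_k^c)\le2^{-k}\text{ for all }k\big\},
\]
which is compact by Prohorov's theorem.

\medskip\noindent
\textbf{Step 3} Let $\varphi$ be a test function. Then so is $\varphi^2$. By Lemma \ref{lem:test} (i) and \eqref{gamma}, the integrands in \eqref{Mn} and \eqref{bracketn} are bounded by $C(1+S^n_T)^2$ when $\psi=\varphi$. Therefore
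\[
\E\big|\la X^n_{\tau'},\varphi\ra-\la X^n_\tau,\varphi\ra\big|\le C(\delta+\sqrt\delta),\qquad\sup_{t\le T}|\la X^n_t,\varphi\ra|\le CS^n_T.
\]
These bounds extend to linear combinations $\varphi$ of test functions, for which $(\la X^n,\varphi\ra)_n$ is thus tight by Aldous' criterion. With Step 2 and Lemma \ref{lem:test} (iii), Jakubowski's criterion shows that $(X^n)$ is tight.

\medskip\noindent
\textbf{Step 4} Let $X$ be a limiting value. It is continuous, because the jumps of $X^n$ have total variation $1/n$. By Skorohod's representation, we may assume that along a subsequence, almost surely, $X^n\to X$ locally uniformly in time. The paths stopped at $t$ form a closed set, which therefore carries $X_t$. The set $O_\varepsilon$ of paths with a jump larger than $\varepsilon$ is open, so Fatou's lemma and \eqref{key} give
\[
\E\big(X_t(O_\varepsilon)\big)\le\liminf_ne^{\bar Bt}\,\Pi^n_t(O_\varepsilon)\le C\lim_nn\,K^n(|z|>\varepsilon)=0.
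\]
Almost surely, the lower semicontinuous function $t\mapsto X_t(O_\varepsilon)$ vanishes at rational times, hence at all times. It remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Identification of the limiting values}

We first prove uniqueness, and then pass to the limit in \eqref{Mn}--\eqref{bracketn}.

\begin{prop}\label{prop:unique}
The martingale problem \eqref{MP1}--\eqref{MP2} has at most one solution whose initial law is that of $\bar X_0$.
\end{prop}

\noindent
Let $\PP$ be a solution, $X$ the canonical process and $(\F_t)$ its filtration. We fix $T>0$ and write $\gamma_t=\gamma(t,\cdot,X)$ and $N_t=\la X_t,1\ra$. An \emph{integrand} is a function $\theta_s(\omega,y)$, $s\in(0,T]$, which is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $\D$. The next lemma, proved in Appendix \ref{appB}, restates the martingale problem in a convenient form.

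\begin{lemma}\label{lem:integral}
(i) For each $t\in(0,T]$, almost surely, $y=y^{t-}$ for $X_t$-almost every $y$.\\
(ii) There is a linear map $\theta\mapsto M(\theta)$, from bounded integrands to continuous square integrable martingales started at $0$, such that
\begin{equation}\label{bracketM}
\la M(\theta),M(\theta')\ra_t=\int_0^t\la X_s,2r_s\theta_s\theta'_s\ra\,ds.
\end{equation}
If $\PP'\le C\,\PP$ is another solution, then $M(\theta)$ is also a version of the martingale built under $\PP'$.\\
(iii) Let $u\le t\le T$, $h\in\cH_u$, $f\in\Co^2_b(\R^d)$ and $\psi_s(y)=h(y)f(y_s)$. Almost surely,
\begin{equation}\label{basic}
\la X_t,\psi_t\ra=\la X_u,\psi_u\ra+\int_u^t\big\la X_s,\tfrac12a_sh\,\Delta f(y_s)\big\ra\,ds+\widetilde M_t(\psi\ind_{(u,T]}),
\end{equation}
where $\widetilde M_t(\theta)=M_t(\theta)+\int_0^t\la X_s,\gamma_s\theta_s\ra\,ds$.
\end{lemma}

\noindent
Note that $\int\xi\,dM(\theta)=M(\xi\theta)$ for every bounded predictable process $\xi$, since by \eqref{bracketM} the difference has zero bracket.

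\begin{proof}[Proof of Proposition \ref{prop:unique}]\leavevmode

\noindent
\textbf{Step 1} We remove the interaction. The integrand $\gamma/(2r)$ is bounded up to $\tau_k=\inf\{t:N_t\ge k\}$, so $M(\gamma/(2r))$ is defined as a local martingale. Let $Z>0$ be the stochastic exponential of $-M(\gamma/(2r))$. By Novikov's criterion, $\Q_k=Z_{T\wedge\tau_k}\cdot\PP$ is a probability. By Girsanov's theorem and \eqref{bracketM}, the processes $\widetilde M(\theta)$ stopped at $\tau_k$ are local martingales under $\Q_k$. Since $N=N_0+\widetilde M(1)$ is nonnegative,
\[
\E(Z_T)\ge\Q_k(\tau_k>T)\ge1-\E(N_0)/k\longrightarrow1.
\]
So $\Q=Z_T\cdot\PP$ is a probability on $\F_T$, equal to $\PP$ on $\F_0$. Under $\Q$, the $\widetilde M(\theta)$ are local martingales with brackets \eqref{bracketM}. In particular $\E^\Q(N_t)\le\E(N_0)$, so they are square integrable martingales. We now show that $\Q$ does not depend on the solution $\PP$.

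\medskip\noindent
\textbf{Step 2} We identify the mean measure $m=\E^\Q X_T$. Taking expectations in \eqref{basic} with $f=1$ gives
\begin{equation}\label{mean}
\E^\Q\la X_t,h\ra=\la m,h\ra\qquad(t\le T,\ h\in\cH_t).
\end{equation}
If $m=0$, then $X=0$ on $[0,T]$ and $\Q$ is determined. Otherwise we use probabilistic language for $m$, normalization being understood. For general $f$, \eqref{basic} and \eqref{mean} say that $f(y_t)-\int_0^t\frac12a_s\Delta f(y_s)\,ds$ is a $(\cG_t)$-martingale under $m$. Hence $y-y_0$ is a continuous martingale on $[0,T]$, with bracket $\int_0^ta_s\,ds\ \mathrm{Id}$ \cite[Theorem II.2.42]{JS}.

If $p\sigma^2>0$, Lévy's theorem shows that $B=\int a^{-1/2}dy$ is a Brownian motion, and
\[
y_t=y_0+\int_0^t\sqrt{a(s,y)}\,dB_s.
\]
By \eqref{def:r}, the coefficient $\sqrt{a(s,\cdot)}$ is Lipschitz for the supremum norm on $[0,s]$, uniformly in $s\le T$. Such an equation has a unique solution, pathwise and in law, and this solution is adapted to $(y_0,B)$ \cite[Theorems IX.1.7 and IX.2.1]{RY}. So $m$ is determined by $\E\bar X_0$, and the completed filtration of $y$ is that of $(y_0,B)$. By Itô's representation theorem \cite[Theorem III.4.33]{JS}, every square integrable $m$-martingale is then its initial value plus an integral $\int H\cdot dy$, with $H$ predictable and in $L^2(ds\otimes m)$. If $p\sigma^2=0$, then $y$ is constant, so $m$ is again determined and the representation holds with $H=0$.

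\medskip\noindent
\textbf{Step 3} We extend \eqref{basic} to the processes defined under $m$ by
\[
\psi_t=\psi_0+\int_0^tc_s\,ds+\int_0^tH_s\cdot dy_s,
\]
where $\psi_0\in L^2(\cG_0,m)$ and $c$, $H$ are predictable and in $L^2(ds\otimes m)$. We always take versions that are predictable for the uncompleted filtration $(\cG_t)$. By \eqref{mean}, the choice among these does not matter. Moreover $\E^\Q(\widetilde M_T(\psi)^2)=\int_0^T\la m,2r_s\psi_s^2\ra\,ds$ for bounded $(\cG_t)$-predictable $\psi$, so $\widetilde M$ extends by continuity to the predictable elements of $L^2(ds\otimes m)$. We claim that for each $t\le T$, almost surely,
\begin{equation}\label{ito}
\la X_t,\psi_t\ra=\la X_0,\psi_0\ra+\int_0^t\la X_s,c_s\ra\,ds+\widetilde M_t(\psi).
\end{equation}
By \eqref{mean}, each term is a continuous linear function of $(\psi_0,c,H)$ with values in $L^1(\Q)$. It is therefore enough to treat three cases, in which $h\in\cH_u$ and $e$ is a unit vector.
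\begin{itemize}
\item $\psi_t=h$, with $u=0$. This is \eqref{basic} with $f=1$.
\item $\psi_t=h\,(t-u)^+$. Multiply \eqref{basic} with $f=1$ by $t-u$, and integrate by parts.
\item $\psi_t=h\;e\cdot(y_t-y_{t\wedge u})$. Let $f(x)=k\sin(e\cdot x/k)$. Subtract \eqref{basic} for the pair $(hf(y_u),1)$ from \eqref{basic} for the pair $(h,f)$. Then let $k\to\infty$, using $|\Delta f|\le1/k$ and $|f(y_s)-f(y_u)|\le|y_s-y_u|$.
\end{itemize}

\noindent
\textbf{Step 4} We compute the Laplace functionals under $\Q$. Let $v\le T$ and let $\varphi\in\cH_v$ be nonnegative. Consider the map
\[
\Phi(V)_t=\E^m\Big(\varphi\,\exp\Big(-\int_t^vr_sV_s\,ds\Big)\,\Big|\,\cG_t\Big),\qquad t\le v.
\]
Bounded $m$-martingales have continuous versions by Step 2, so $\Phi$ acts on continuous adapted processes with values in $[0,\|\varphi\|_\infty]$. For the norm of $L^\infty(m)$,
\[
\|\Phi(V)_t-\Phi(V')_t\|\le\bar R\,\|\varphi\|_\infty\int_t^v\|V_s-V'_s\|\,ds.
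\]
Picard's iteration gives a fixed point $V$, which does not depend on $\PP$ since $m$ does not. We have $V_v=\varphi$, and $V_t\exp(-\int_0^tr_sV_s\,ds)$ is an $m$-martingale. By integration by parts, so is the bounded process $V_t-\int_0^tr_sV_s^2\,ds$. By Step 2, formula \eqref{ito} applies on $[0,v]$ to $\psi=V$ with $c=rV^2$.

Thus $\la X_t,V_t\ra$ has a continuous nonnegative modification whose drift, $\int_0^t\la X_s,r_sV_s^2\ra\,ds$, is half its bracket. By Itô's formula, $e^{-\la X_t,V_t\ra}$ is a bounded martingale, and
\[
\E^\Q\big(e^{-\la X_v,\varphi\ra}\,\big|\,\F_t\big)=e^{-\la X_t,V_t\ra},\qquad t\le v.
\]
By backward induction on $t_1<\dots<t_k\le T$, this determines $\E^\Q\exp(-\sum_j\la X_{t_j},\varphi_j\ra)$ for all nonnegative $\varphi_j\in\cH_{t_j}$. As $X_t$ is carried by paths stopped at $t$, it determines $\Q$.

\medskip\noindent
\textbf{Step 5} Let $\PP_1$ and $\PP_2$ be two solutions. Then $\PP=(\PP_1+\PP_2)/2$ is a solution. By Lemma \ref{lem:integral} (ii), the variable $Z_T$ built under $\PP$ is a version of those built under $\PP_1$ and $\PP_2$. Step 4 gives $Z_T\cdot\PP_1=Z_T\cdot\PP_2$ on $\F_T$. Since $Z_T>0$ and $T$ is arbitrary, $\PP_1=\PP_2$.
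\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{prop:tight} and \ref{prop:unique}, it remains to check that a limiting value $X$ solves \eqref{MP1}--\eqref{MP2}. As before, we may assume that along a subsequence, almost surely, $X^n\to X$ locally uniformly in time. In particular $\sup_nS^n_t<\infty$ for every $t$.

We use the extended continuous mapping theorem \cite[Theorem 4.27]{Kal}: if $\mu_n\to\mu$ weakly, if the functions $F_n$ are uniformly bounded, and if $F_n(y^{(n)})\to F(y)$ for $\mu$-almost every $y$ and every sequence $y^{(n)}\to y$, then $\la\mu_n,F_n\ra\to\la\mu,F\ra$. Let $\varphi$ be a test function. Each $X_s$ is carried by continuous paths stopped at $s$. By Lemma \ref{lem:test} (i) and our continuity assumptions, the theorem applies to the integrals of $L^n_s\varphi$, $(b_s-D_s)\varphi$ and $r_s\varphi^2$ against $X^n_s$, and to the integral of $\varphi(y)U(s,y,y')$ against $X^n_s\otimes X^n_{s-u}$. The term with the factor $1/n$ in \eqref{bracketn} is bounded by $C(1+S^n_t)^2/n$. By dominated convergence in $\nu_d(du)$ and $ds$, almost surely,
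\[
M^{n,\varphi}_t\longrightarrow M^\varphi_t,\qquad\la M^{n,\varphi}\ra_t\longrightarrow A_t:=\int_0^t\la X_s,2r_s\varphi^2\ra\,ds.
\]
The variables $\la M^{n,\varphi}\ra_t\le C(1+S^n_t)^2$ are bounded in $L^{5/4}$, and the jumps of $M^{n,\varphi}$ are at most $\|\varphi\|_\infty/n$. Burkholder's inequality \cite{LLP},
\[
\E|M_t|^q\le C_q\,\E\Big(\la M\ra_t^{q/2}+\sup_{s\le t}|M_s-M_{s-}|^q\Big)\qquad(q\ge2),
\]
then shows that $M^{n,\varphi}_t$ is bounded in $L^{5/2}$. So the two convergences above hold in $L^2$ and in $L^1$ respectively. We can therefore pass to the limit in the martingale identities for $M^{n,\varphi}$ and $(M^{n,\varphi})^2-\la M^{n,\varphi}\ra$ between times $s<t$, tested against bounded continuous functions of $(X^n_{s_1},\dots,X^n_{s_k})$ with $s_j\le s$. Hence $M^\varphi$ and $(M^\varphi)^2-A$ are martingales, which is \eqref{MP1}--\eqref{MP2}.
\end{proof}

\appendix

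\section{Properties of the test functions}\label{appA}

\begin{proof}[Proof of Lemma \ref{lem:test}]
(i) Fix $t$ and let $F_y(z)=\varphi(y+z\ind_{[t,\infty)})$. Differentiation under the integral sign shows that $\Delta F_y(z)$ is bounded uniformly in $(t,y,z)$, and that $\Delta F_y(0)=\mathcal D^2\varphi(t,y)$ when $y$ is stopped at $t$. By dominated convergence, $\Delta F_y(z)$ is continuous in $(y,z)$. If $\zeta$ is a standard Gaussian vector, the heat equation gives
\[
L^n_t\varphi(y)=\frac{p\sigma^2}2\Big(r(t,y)+\frac{b(t,y)}n\Big)\int_0^1\E\,\Delta F_y\big(\sigma\sqrt{u/n}\;\zeta\big)\,du,
\]
and both assertions follow.

(ii) We use a one-sided version of the smoothing in \cite[Appendix A]{MT}. Let $\rho_q$ be a smooth probability density supported in $(0,1/q)$, and let $\varphi_q=G_g$ with $g(s,x)=\sum_j\rho_q(s-t_j)g_j(x)$. By right continuity, $I(y)\to\Sigma(y)$ for every $y\in\D$. Moreover $\int_t^T\rho_q(s-t_j)\,ds\to\ind_{t_j\ge t}$ for $t\le T$. These convergences are bounded.

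(iii) Apply (ii) with $G=\cos$ and $G=\sin$, and let the $g_j$ tend pointwise to linear forms. The integrals of test functions thus determine the Fourier transforms of all finite dimensional marginals.
\end{proof}

\section{The martingale measure}\label{appB}

The martingale problem prescribes the bracket for each test function, but a sum of test functions need not be a test function. Step 3 below deals with this point. We only use \eqref{MP1}--\eqref{MP2} before the horizon of each test function.

\begin{proof}[Proof of Lemma \ref{lem:integral}]
The choice $G=1$ gives $N_t\le N_0+\sup_{s\le T}|M^1_s|+\bar B\int_0^tN_s\,ds$. By Gronwall's lemma, $S=\sup_{t\le T}N_t$ is square integrable.

\medskip\noindent
\textbf{Step 1} Let $u\le T$. Call a pair $(\varphi,\chi)$ of bounded Borel functions, on $\D$ and on $(u,T]\times\D$, \emph{$u$-admissible} if the process
\[
\la X_t,\varphi\ra-\la X_u,\varphi\ra-\int_u^t\big\la X_s,\tfrac12a_s\chi_s+\gamma_s\varphi\big\ra\,ds,\qquad t\in[u,T],
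\]
has a modification which is a continuous martingale with bracket $\int_u^t\la X_s,2r_s\varphi^2\ra\,ds$. This property is preserved by bounded pointwise limits. Indeed, the martingales are dominated by $C(1+S)^2$, so they converge in $L^1$ at each time. By Doob's inequality they converge uniformly in probability, and for continuous martingales this implies the convergence of the brackets \cite[Proposition 17.6]{Kal}. By Lemma \ref{lem:test} (ii), the pairs \eqref{cylinder} are therefore $u$-admissible for every $u$.

\medskip\noindent
\textbf{Step 2} We prove (i). Let $u<v$ and $f\in\Co^2_b(\R^d)$. The function $\varphi=(f(y_v)-f(y_u))^2$ is of the form \eqref{cylinder}. The associated $\chi_s$ vanishes for $s\le u$ and is bounded uniformly in $u$ and $v$. Since $\la X_0,\varphi\ra=0$ and $\gamma\le\bar B$, Gronwall's lemma yields $\E\la X_t,\varphi\ra\le C(t-u)^+$. Take $v>t$ and let $u\uparrow t$: almost surely, $f(y_v)=f(y_{t-})$ for $X_t$-almost every $y$. We conclude by taking $v$ rational and $f$ the arctangent of a coordinate.

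\medskip\noindent
\textbf{Step 3} We show that, for $h,h'\in\cH_u$ and $f\in\Co^2_b(\R^d)$,
\begin{equation}\label{affine}
\text{the pair }\big(h'+hf(y_T),\ h\,\Delta f(y_s)\big)\text{ is $u$-admissible.}
\end{equation}
In \eqref{cylinder}, take $\Sigma=J+f(y_T)$, where $J=\sum_jg_j(y_{t_j})$ and all $t_j\le u$. For $s\in(u,T]$, no derivative of the $g_j$ occurs in $\chi_s$. By Step 1, we may thus take $g_j=2^j\kappa\ind_{O_j}$, with $O_j$ open and $\kappa>\|f\|_\infty$. Then $J$ takes finitely many values, which are multiples of $2\kappa$, and it determines the indicators $\ind_{O_j}(y_{t_j})$.

Suppose that $h$ and $h'$ are functions of these indicators. The closed intervals of radius $\|f\|_\infty$ around the values of $J$ are disjoint. So we can choose $G\in\Co^2_b(\R)$, affine near each of them, such that $G(J+x)=h'+hx$ for $|x|\le\|f\|_\infty$. This gives \eqref{affine} for such $h$ and $h'$. By the monotone class theorem, the smallest class containing these step functions and closed under bounded pointwise limits is $\cH_u$. Step 1 then extends \eqref{affine}, first to all $h$ and next to all $h'$.

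\medskip\noindent
\textbf{Step 4} We prove (ii). Let $M^{u,h}$ be the martingale of the $u$-admissible pair $(h,0)$, extended by $0$ before $u$. An \emph{elementary} integrand is a finite sum of terms $\xi(\omega)h(y)\ind_{(u,T]}(s)$, with $\xi$ bounded and $\F_u$-measurable and $h\in\cH_u$. Let $M(\theta)$ be the corresponding sum of the $\xi M^{u,h}$. After any time $u'\ge u$, the martingales $M^{u,h}$ and $M^{u',h}$ have the same increments, and $M^{u',h}$ is linear in $h\in\cH_{u'}$. Polarization therefore gives \eqref{bracketM} for elementary integrands. In particular, $\theta\mapsto M_T(\theta)$ is well defined, and is an isometry into $L^2(\PP)$ for the norm $\big(\E\int_0^T\la X_s,2r_s\theta_s^2\ra\,ds\big)^{1/2}$.

Elementary integrands form an algebra which contains the constants and generates the predictable $\sigma$-field of $(\F_t\otimes\cG_t)$. By (i), any integrand agrees almost everywhere with $\theta_s(\omega,y^{s-})$, which is measurable for this $\sigma$-field. Elementary integrands are thus dense, and $M$ extends by continuity. Finally, if $\PP'\le C\,\PP$, an approximating sequence under $\PP$ is also one under $\PP'$, and $M_t(\theta)$ is the same functional of $X$ under both laws when $\theta$ is elementary.

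\medskip\noindent
\textbf{Step 5} We prove (iii). Let $\Lambda$ be the martingale of the pair \eqref{affine} with $h'=0$. By (i), we may replace $f(y_T)$ by $f(y_s)$ under $X_s$, so we have to show that $\Lambda=M(\psi\ind_{(u,T]})$. Take a subdivision $u=u_0<\dots<u_k=T$, and let $\theta$ be the elementary integrand equal to $hf(y_{u_i})$ on $(u_i,u_{i+1}]$ and to $0$ before $u$. On $[u_i,u_{i+1}]$, the increments of $\Lambda-M(\theta)$ are those of the martingale of $hf(y_T)-hf(y_{u_i})$. By \eqref{affine} at time $u_i$,
\[
\E\big((\Lambda_T-M_T(\theta))^2\big)=\E\int_u^T\la X_s,2r_s(\psi_s-\theta_s)^2\ra\,ds=\E\big((M_T(\psi\ind_{(u,T]})-M_T(\theta))^2\big).
\]
As the mesh tends to $0$, $\theta_s$ converges boundedly to $hf(y_{s-})$, and the middle term tends to $0$ by (i). The two martingales have the same terminal value, so they coincide.
\end{proof}

\end{document}
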